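\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hel}{\mathcal H}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Magnetic helicity and weak solutions of ideal MHD]
{Magnetic helicity and weak solutions of ideal MHD: an elementary construction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q35, 76W05, 76B03}
\keywords{Magnetohydrodynamics, convex integration, magnetic helicity}

\begin{abstract}
Faraco, Lindberg and Sz\'ekelyhidi proved that piecewise constant, orthogonal
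solutions of the Faraday--Maxwell system lift to weak solutions of ideal MHD
with the same magnetic helicity and with prescribed $|B\pm u|$. We give a short,
self-contained proof. One piecewise constant wave, used six times per stage,
replaces the lamination hull, the nonlinear potentials and the Baire category
argument. We also reprove their companion theorem on the Faraday--Maxwell
system, with one explicit map in place of staircase laminates.
\end{abstract}

\maketitle

\section{Introduction}

The velocity $u$, magnetic field $B$ and total pressure $\Pi$ of an
incompressible, inviscid and perfectly conducting fluid obey the equations of
ideal magnetohydrodynamics (MHD),
\begin{equation}\label{e:MHD}
\begin{split}
\partial_tu+\dv(u\otimes u-B\otimes B)+\nabla\Pi&=0,\\
\partial_tB+\curl(B\times u)&=0,\\
\dv u=\dv B&=0.
\end{split}
\end{equation}
We work on $X=\T^3\times(0,T)$, where $\T^3=\R^3/\mathbb Z^3$. Our aim is to give
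elementary proofs of the results of Faraco, Lindberg and Sz\'ekelyhidi
\cite{FLS24} on weak solutions of this system.

\subsection{Weak solutions and conserved quantities}

A weak solution is a pair $u,B\in L^2(X)$ which, for some $\Pi$, satisfies
\eqref{e:MHD} in the sense of distributions. Smooth solutions conserve the
energy, the cross helicity and, for $B$ of zero mean, the magnetic helicity:
\[
\mathcal E=\frac12\int_{\T^3}|u|^2+|B|^2\,dx,\qquad
\mathcal W=\int_{\T^3}u\cdot B\,dx,\qquad
\Hel(B)=\int_{\T^3}\mathcal AB\cdot B\,dx.
\]
Here $\mathcal A=(-\Delta)^{-1}\curl$ is the Biot--Savart operator, which is
symmetric and bounded from $L^{3/2}$ to $L^3$. We define $\Hel(B)$ by this
formula whatever the mean of $B$. The densities of $\mathcal E$ and $\mathcal W$
are $\frac14(|z^+|^2\pm|z^-|^2)$, where $z^\pm=u\pm B$ are the Els\"asser
variables.

Kang and Lee \cite{KL} showed that $\Hel$ is still conserved if
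$u,B\in L^3(X)$. It need not be conserved in the energy class \cite{BBV}.
Bounded solutions which do not conserve $\mathcal E$ were constructed in
\cite{BLL,FLS21} with zero magnetic helicity, and in \cite{FLS24} with arbitrary
magnetic helicity. H\"older continuous examples with nonzero helicity have since
been obtained by much more elaborate schemes \cite{EPP,GS1,GS2}. We know of no
earlier proofs of the two theorems below other than those in \cite{FLS24}.

\subsection{Relaxation}

In Tartar's framework \cite{Tar}, applied to fluids in \cite{DLS}, one splits
\eqref{e:MHD} into the linear systems
\begin{align}
\partial_tu+\dv S&=0,&\dv u&=0,\label{e:fluid}\\
\partial_tB+\curl E&=0,&\dv B&=0,\label{e:Faraday}
\end{align}
and the pointwise laws $S=u\otimes u-B\otimes B+\Pi I$ and $E=B\times u$. As in
\cite{FLS21,FLS24}, we identify $(B,E)$ with the $2$-form
\[
\omega=B_1\,dx_2\wedge dx_3+B_2\,dx_3\wedge dx_1+B_3\,dx_1\wedge dx_2
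+\sum_{i=1}^3E_i\,dx_i\wedge dt.
\]
The Faraday--Maxwell system \eqref{e:Faraday} then reads $d\omega=0$, and
\begin{equation}\label{e:wedge}
\omega\wedge\omega'=(B\cdot E'+B'\cdot E)\,dx_1\wedge dx_2\wedge dx_3\wedge dt.
\end{equation}
The relation $B\cdot E=0$ survives weak limits of bounded solutions. The main
difficulty of convex integration for MHD is to localize oscillations while
keeping this nonlinear constraint exactly.

\subsection{Main results}

We use the following conventions.
\begin{itemize}
\item \textbf{Space-time.} Points are $y=(x,t)$. The symbol $\nabla$ refers to
$x$ and $D$ refers to $y$. For $Q\subset X$ we put $Q(t)=\{x:(x,t)\in Q\}$.
\item \textbf{Piecewise constant fields.} A field is piecewise constant in an
open set $Q$ if it is constant on each of countably many disjoint open sets, its
\emph{pieces}, which cover $Q$ up to a null set.
\item \textbf{Filling.} Let $P\subset\R^4$ be an open convex polytope. By
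Vitali's theorem, any open $Q\subset X$ is, up to a null set, a countable
disjoint union of small copies $y_0+rP$. We say that they \emph{fill} $Q$.
\item \textbf{The tent function.} We set
$\tau(y)=(1-|x_1|-|x_2|-|x_3|-|t|)_+$ and $\Diamond=\{\tau>0\}\subset\R^4$.
\item \textbf{Matrices and spaces.} Matrices carry the operator norm,
$v\odot w=v\otimes w+w\otimes v$, and $L^{p,\infty}$ is weak $L^p$.
\end{itemize}

The first theorem makes the fields orthogonal without changing the helicity.

\begin{theorem}[{\cite[Theorem 1]{FLS24}}]\label{t:Faraday}
Let $3/2<p<\infty$ and $p'=p/(p-1)$. For every bounded, piecewise constant
solution $(\bar B,\bar E)$ of \eqref{e:Faraday} there is a piecewise constant
solution
\[
B\in L^\infty(0,T;L^{p,\infty}(\T^3)),\qquad
E\in L^\infty(0,T;L^{p',\infty}(\T^3))
\]
with $B\cdot E=0$ a.e.\ and $\Hel(B)(t)=\Hel(\bar B)(t)$ for a.e.\ $t$.
\end{theorem}

In Section \ref{s:Faraday} we prove this by repeatedly pulling $\omega$ back
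under one piecewise affine map. The growth rates are those of the staircase in
\cite{FLS24}, but there are no error sets, so one induction suffices. Nested
constructions which concentrate a Jacobian on a null set go back to Ponomarev
\cite{Pon} and M\"uller \cite{Mul}. The analogy with Jacobians is already
stressed in \cite{FLS24}.

The main theorem lifts orthogonal fields to solutions of MHD.

\begin{theorem}[{\cite[Theorem 2]{FLS24}}]\label{t:main}
Set $M_0=121$. Let $\bar B\in L^\infty(0,T;L^2(\T^3))$ and
$\bar E\in L^\infty(0,T;L^1(\T^3))$ be piecewise constant with pieces $Q_i$,
solve \eqref{e:Faraday}, and satisfy $\bar B\cdot\bar E=0$. Let
$\zeta_\pm\in L^\infty(0,T;L^2(\T^3))$ be nonnegative and continuous on each
$Q_i$, with $\{\zeta_+=0\}=\{\zeta_-=0\}$ up to a null set. If
\[
M_0(|\bar B|^2+|\bar E|)\le\min\{\zeta_+^2,\zeta_-^2\}\quad\text{a.e.},
\]
then \eqref{e:MHD} has a weak solution $u,B\in L^\infty(0,T;L^2(\T^3))$ with
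\[
|B\pm u|=\zeta_\pm\ \text{ a.e.},\qquad
\Hel(B)(t)=\Hel(\bar B)(t)\ \text{ for a.e. }t.
\]
\end{theorem}

\begin{remark}
We have spelled out two points which are implicit in the arXiv statement of
\cite{FLS24}. First, that statement has $\zeta_\pm\in L^\infty_tL^1_x$, but its
conclusion forces $0\le\zeta_\pm\in L^\infty_tL^2_x$. Second, the proof there
works with positive $\zeta_\pm$. Our condition on the zero sets is weaker, and is
automatic wherever $(\bar B,\bar E)\ne0$. It cannot simply be omitted: for
$\bar B=\bar E=0$, $\zeta_-=0$ and $\zeta_+=1+t$ we would have $u=B$, hence
$\partial_tB=0$, contradicting $2|B|=1+t$.
\end{remark}

The proof in \cite{FLS24} rests on the machinery of \cite[Sections 4--7]{FLS21}.
This consists of nonlinear potentials $d\varphi\wedge d\psi$, which realize only
some of the plane waves, a study of the relative interior of a lamination hull,
and a category argument. Our proof, in Section \ref{s:main}, avoids all three by
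means of two observations.
\begin{enumerate}
\item[(i)] If all iterates are piecewise constant, only constant forms $\omega$
need to be perturbed. If $\omega\wedge\omega=0$ and $\alpha\wedge\omega=0$, then
$\omega+df\wedge\alpha$ satisfies the constraint for \emph{every} $f$. After an
arbitrarily small tilt of the frequency, every wave we need has this form.
\item[(ii)] Six such waves remove the errors in the pointwise laws and bring
$|z^\pm|$ to prescribed values, to any accuracy. The increments decay
geometrically, so the iteration converges pointwise.
\end{enumerate}

Several ingredients are borrowed. The arrangement in stages is Nash's
\cite{Nash}, and piecewise affine convex integration under a constraint is due to
M\"uller and \v Sver\'ak \cite{MS}. Our wave directions are of the kind used for
hull computations in \cite[Section 6]{FLS21} and by Fazekas and Kolumb\'an
\cite[Section 3]{FK}, who also move $z^+$ and $z^-$ one at a time. Perturbations
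$df\wedge\alpha$ and their effect on helicity appear in \cite[Section 2]{FLS24},
for \eqref{e:Faraday} without the constraint. Our potential for \eqref{e:fluid}
is a variant of the one in \cite{DLS}. Lemma \ref{l:scalar} is a known fact about
Hessians (see \cite{Kir,AFS}), of which we include a short proof.

The two applications in \cite{FLS24} follow as they do there. We recall the
deductions in Section \ref{s:cor}.

\begin{corollary}\label{c:bounded}
There is $M>0$ such that, whenever $h\in\R$ and $e,w\in C([0,T])$ satisfy
$e-|w|>M|h|$, some bounded weak solution of \eqref{e:MHD} has
$\mathcal E=e(t)$, $\mathcal W=w(t)$ and $\Hel=h$ for a.e.\ $t$.
\end{corollary}

\begin{corollary}\label{c:L3}
Some weak solution $u,B\in L^\infty(0,T;L^{3,\infty}(\T^3))$ of \eqref{e:MHD}
conserves none of $\mathcal E$, $\mathcal W$ and $\Hel$.
\end{corollary}

\section{Solutions of the Faraday--Maxwell system}\label{s:Faraday}

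Of this section, only \S\ref{s:mod} is used in the proof of Theorem
\ref{t:main}.

\subsection{Modifications}\label{s:mod}

A \emph{Faraday field} is a solution $(B,E)\in L^{3/2}(X)\times L^1(X)$ of
\eqref{e:Faraday}. A \emph{modification} of it in an open set $Q\subset X$ is a
Faraday field which agrees with it a.e.\ outside $Q$, is piecewise constant in
$Q$, and has the same magnetic helicity for a.e.\ $t$. We use three simple facts.

\emph{Change of helicity.} Let $B,B'\in L^{3/2}(\T^3)$ be divergence-free, and
let $B'-B=\curl\tilde A$ with $\tilde A$ bounded and of zero mean. Then
$\mathcal A(B'-B)-\tilde A$ is a gradient in $L^3$. Since $\mathcal A$ is
symmetric,
\begin{equation}\label{e:hel}
\Hel(B')-\Hel(B)=\int_{\T^3}\tilde A\cdot(B+B')\,dx.
\end{equation}

\emph{Limits.} If Faraday fields with a common helicity converge in
$L^{3/2}(X)\times L^1(X)$, the limit is a Faraday field with that helicity.
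Indeed, along a subsequence the magnetic fields converge in $L^{3/2}(\T^3)$ for
a.e.\ $t$.

\emph{Gluing.} Suppose we modify a field successively in countably many disjoint
open sets which cover $Q$ up to a null set. If the final field lies in
$L^{3/2}(X)\times L^1(X)$, it is a modification in $Q$. Indeed, each intermediate
field takes at a.e.\ point either the initial or the final value, so dominated
convergence applies.

\subsection{The basic pull-back}

Fix $3/2<p<\infty$ and let
\[
L=\operatorname{diag}(\ell_1,\ell_2,\ell_3)=\operatorname{diag}(4^{p-1},2,2),
\qquad\Diamond'=\{(x,t):(Lx,t)\in\Diamond\}.
\]
Then $\det L=4^p$ and $|L|=4^{p-1}$. For $i=1,2,3$ define
\[
\Phi^i(y)=y+\sgn(x_i)\min\{(\ell_i-1)|x_i|,\tau(y)\}\,e_i .
\]
This map fixes every point outside the open set $\Diamond$. On $\Diamond$ it
multiplies $x_i$ by $\ell_i$ if the result lies in $\Diamond$, and otherwise it
sends $y$ to $\partial\Diamond$. The composition
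$\Phi=\Phi^3\circ\Phi^2\circ\Phi^1$ has the form $\Phi(x,t)=(\phi(x,t),t)$. It is
Lipschitz and piecewise affine, equals the identity outside $\Diamond$, and
commutes with the coordinate reflections. Moreover,
\begin{equation}\label{e:phi}
\phi(x,t)=Lx\ \text{ in }\Diamond',\qquad
\det\nabla\phi=0\ \text{ a.e. in }\Diamond\setminus\Diamond',
\end{equation}
the latter because $\Phi(\Diamond\setminus\Diamond')\subset\partial\Diamond$.

\begin{lemma}\label{l:pullback}
Suppose a Faraday field has the constant value $(B,E)$ in an open set $Q$. There
are a modification $(B',E')$ in $Q$ and an open set $Q'\subset Q$ such that
$Q\setminus Q'$ is open up to a null set, $|Q'(t)|\le4^{-p}|Q(t)|$ for all $t$,
and
\begin{align*}
&|B'|\le4|B|,\quad|E'|\le4^{p-1}|E|&&\text{a.e. in }Q',\\
&|B'|\le C|B|,\quad|E'|\le C|E|,\quad B'\cdot E'=0&&\text{a.e. in }Q\setminus Q'.
\end{align*}
The constant $C$ depends only on $p$.
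\end{lemma}

\begin{proof}
If $B\cdot E=0$, change nothing and take $Q'=\emptyset$. Otherwise rotate the
spatial coordinates so that $B=|B|e_1$, and put $\sigma=|E|/|B|$. Fill $Q$ with
images of $\Diamond$ under maps $(x,t)\mapsto y_0+r(\sigma x,t)$, and let $Q'$ be
the union of the corresponding images of $\Diamond'$. The bound on $|Q'(t)|$
follows from $\Diamond'(t)=L^{-1}\Diamond(t)$.

Consider one of the copies, with origin at its centre. We transfer $\Phi$ to it
by conjugation and keep the notation $\Phi,\phi$. This preserves the values of
$\nabla\phi$ and multiplies those of $\partial_t\phi$ by $\sigma$. Replace the
constant form $\omega$ by $\Phi^*\omega$, that is, set
\[
B'=|B|\,\nabla\phi_2\times\nabla\phi_3,\qquad
E'=(\nabla\phi)^T(E+\partial_t\phi\times B).
\]
The new form equals $\omega$ outside the copy, and it is closed because
$d\Phi_i\wedge d\Phi_j=d(\Phi_i\,d\Phi_j)$ for the components of a Lipschitz map.
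We have $B'\cdot E'=(\det\nabla\phi)\,B\cdot E$, and $(B',E')=(4B,LE)$ on the
image of $\Diamond'$. So \eqref{e:phi} and the choice of $\sigma$ give the
pointwise claims.

Finally, $B'-B=\curl\tilde A$ with $\tilde A=|B|(\phi_2\nabla\phi_3-x_2e_3)$.
This potential vanishes outside the copy and is odd in $x$, so it has zero mean.
As $\phi_2$ and $\phi_3$ are even in $x_1$, the function
\[
\tilde A\cdot(B+B')=|B|^2\bigl(\phi_2\,\partial_1\phi_3
-x_2(\partial_1\phi_2\,\partial_2\phi_3-\partial_2\phi_2\,\partial_1\phi_3)\bigr)
\]
is odd in $x_1$. By \eqref{e:hel} the helicity is unchanged. Gluing over the
copies finishes the proof.
\end{proof}

\subsection{Iterating the pull-back}

\begin{proof}[Proof of Theorem \ref{t:Faraday}]
Let $(B_0,E_0)=(\bar B,\bar E)$ and let $G_0$ be the union of its pieces. To
obtain $(B_{k+1},E_{k+1})$, apply Lemma \ref{l:pullback} on every piece of
$(B_k,E_k)$ in $G_k$ and glue; the result is bounded. Let $G_{k+1}$ be the union
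of the sets $Q'$. By induction, $|G_k(t)|\le4^{-kp}$ for all $t$, and
\[
|B_k|\le4^k\|\bar B\|_\infty,\qquad|E_k|\le4^{k(p-1)}\|\bar E\|_\infty
\qquad\text{a.e. in }G_k.
\]
The sets $G_k\setminus G_{k+1}$ are open up to null sets and cover almost all of
$X$. On $G_k\setminus G_{k+1}$ the fields $B_j,E_j$ with $j>k$ are orthogonal and
independent of $j$. Hence $(B_j,E_j)$ converges a.e.\ to a piecewise constant
pair $(B,E)$ with $B\cdot E=0$.

Put $N=4^{kp}$ on $G_k\setminus G_{k+1}$. Then $|\{N(\cdot,t)>s\}|\le1/s$ for all
$s>0$ and a.e.\ $t$. Since $(p-1)p'=p$, we have $|B_j|^p+|E_j|^{p'}\le C'N$ with
$C'$ independent of $j$. This gives the weak $L^p$ and $L^{p'}$ bounds. Since
$p>3/2$ and $p'>1$, it also gives dominated convergence in
$L^{3/2}(X)\times L^1(X)$. Thus $(B,E)$ is a Faraday field with the helicity of
$\bar B$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:main}

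A \emph{state} is a tuple $V=(u,B,S,E,\Pi)$, where $u,B,E\in\R^3$, $S$ is a
symmetric $3\times3$ matrix, $\Pi\in\R$ and $B\cdot E=0$. Its \emph{defects} are
\[
R=S-u\otimes u+B\otimes B-\Pi I,\qquad F=E-B\times u,
\]
and we put $\rho(V)=|R|+|F|$. Note that $B\cdot F=0$.

A \emph{subsolution} is an integrable, state-valued map on $X$ such that $(u,S)$
solves \eqref{e:fluid} and $(B,E)$ is a Faraday field. No equation is imposed on
$\Pi$. Modifications of subsolutions are defined as in \S\ref{s:mod}. The facts
on limits and gluing remain true, with $L^1(X)$ as the space for $u,S,\Pi$.

\subsection{A piecewise constant wave}

All components of the wave are built from one scalar function.

\begin{lemma}\label{l:scalar}
Let $Q\subset X$ be open, $\eta\in\R^4$ and $\eps>0$. There is
$g\in W^{2,\infty}(X)$, vanishing outside $Q$, such that $D^2g$ is piecewise
constant in $Q$ and
\[
\dist(D^2g,\{\eta\otimes\eta,-\eta\otimes\eta\})<\eps\quad\text{a.e. in }Q.
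\]
\end{lemma}

Note that $Dg$ and $D^2g$ then also vanish a.e.\ outside $Q$.

\begin{proof}
Let $0<\delta<1/3$, $v=(1,\delta,\delta,\delta)$ and
\[
G(y)=\int_0^2\tau(y+sv)\,ds.
\]
This function vanishes outside the polytope $P=\Diamond-[0,2]v$. The coordinate
hyperplanes cut $\Diamond$ into sixteen simplices $\Delta$, on each of which
$D\tau$ is constant with entries $\pm1$. No facet of $\Delta$ is parallel to $v$.
So the length of $\{s\in[0,2]:y+sv\in\Delta\}$ has the form
$(\min_il_i(y)-\max_jl_j'(y))_+$ with finitely many affine functions $l_i,l_j'$.
Being a linear combination of these lengths, $DG$ is Lipschitz and piecewise
affine. Moreover,
\[
\partial_v^2G(y)=\partial_v\tau(y+2v)-\partial_v\tau(y).
\]
Thus $\partial_v^2G$ is within $3\delta$ of $\{1,-1\}$ on the disjoint sets
$\Diamond$ and $\Diamond-2v$. It vanishes on the open set $P'$ obtained by
removing their closures from $P$.

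As $D^2G$ is bounded, there are invertible matrices $L_j$, $j\ge1$, so close to
$v\otimes\eta$ that
\[
|L_j^T(D^2G)L_j-(\partial_v^2G)\,\eta\otimes\eta|\le2^{-j}\delta\quad\text{a.e.}
\]
Let $U_1=Q$. Given $U_j$, fill it with copies $y_0+rL_j^{-1}P$, and place on each
copy the bump $r^2G(L_j(y-y_0)/r)$. Let $U_{j+1}$ be the union of the sets
$y_0+rL_j^{-1}P'$. Then $|U_{j+1}|=|U_j|\,|P'|/|P|$, so $|U_j|\to0$.

The set $U_j\setminus U_{j+1}$ is open up to a null set. At a.e.\ point of it,
generation $j$ contributes a Hessian within $2^{-j}\delta+3\delta|\eta|^2$ of
$\{\pm\eta\otimes\eta\}$. Each generation $i<j$ contributes a Hessian of norm at
most $2^{-i}\delta$, and later generations vanish. In particular, all finite sums
of bumps have uniformly bounded Hessians. They vanish to first order at $t=0$, so
they are bounded in $W^{2,\infty}(X)$. The sum $g$ of all bumps therefore has the
required properties once $\delta(1+3|\eta|^2)<\eps$.
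\end{proof}

Given a state $V$ and amplitudes $a,b\in\R^3$, set
\[
W=(a,\ b,\ u\odot a-B\odot b,\ B\times a+b\times u,\ 0).
\]
Expanding the products shows that $V+W$ and $V-W$ have the same defects, namely
\begin{equation}\label{e:defects}
R-a\otimes a+b\otimes b\qquad\text{and}\qquad F-b\times a.
\end{equation}

\begin{lemma}\label{l:wave}
Suppose a subsolution has the constant value $V$ in an open set $Q$, and
\begin{equation}\label{e:admissible}
B\cdot(b\times a)=0,\qquad b\cdot F=0.
\end{equation}
Then for every $\eps>0$ it has a modification in $Q$ which is within $\eps$ of
$\{V+W,V-W\}$ a.e.\ in $Q$ and leaves $\Pi$ unchanged.
\end{lemma}

\begin{proof}
By \eqref{e:admissible} there is a unit vector $n$ orthogonal to $a$, $b$ and
$B$. Put $\xi=(n,-u\cdot n)\in\R^4$ and $\partial_n=n\cdot\nabla$. We identify
vectors in $\R^4$ with constant $1$-forms.

\emph{The fluid part.} For $g\in W^{2,\infty}(X)$, the fields
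$v_a=\nabla g\times(a\times n)$ and $v_b=\nabla g\times(b\times n)$ are
divergence-free. Define
\begin{align*}
\tilde u&=\partial_nv_a,\\
\tilde S&=u\odot\partial_nv_a-B\odot\partial_nv_b
-n\odot\bigl[(\partial_t+u\cdot\nabla)v_a-(B\cdot\nabla)v_b\bigr],
\end{align*}
where $u,B$ are the constant components of $V$. For constant $c$ and
divergence-free $v$ we have $\dv(c\odot v)=(c\cdot\nabla)v$. Hence
$(\tilde u,\tilde S)$ solves \eqref{e:fluid}. We may write
$(\tilde u,\tilde S)=\Lambda(D^2g)$, where the linear map $\Lambda$ depends only
on $u,B,a,b,n$. Since $n\times(a\times n)=a$, $n\times(b\times n)=b$,
$\xi\cdot(u,1)=0$ and $B\cdot n=0$,
\begin{equation}\label{e:symbol}
\Lambda(\xi\otimes\xi)=(a,\ u\odot a-B\odot b).
\end{equation}

\emph{The electromagnetic part.} Put $\hat E=B\times a+b\times u$, and let
$\omega$ and $\hat\omega$ be the $2$-forms of $(B,E)$ and $(b,\hat E)$. We have
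\[
b\cdot\hat E=-B\cdot(b\times a)=0,\qquad B\cdot\hat E+b\cdot E=b\cdot F=0,
\]
as well as $n\cdot b=0$ and $n\times\hat E=(u\cdot n)b$. In terms of forms, by
\eqref{e:wedge},
\[
\omega\wedge\omega=\hat\omega\wedge\hat\omega=\omega\wedge\hat\omega=0,\qquad
\xi\wedge\hat\omega=0.
\]
We claim that there are $\eta,\alpha\in\R^4$, with $\eta$ arbitrarily close to
$\xi$, such that
\begin{equation}\label{e:factor}
\hat\omega=\eta\wedge\alpha,\qquad\alpha\wedge\omega=0,\qquad\eta\cdot(n,0)=1.
\end{equation}
If $\hat\omega=0$, take $\eta=\xi$ and $\alpha=0$. Otherwise, recall that a
$2$-form with zero square is a product of two $1$-forms. The factors of
$\hat\omega$ span a plane $\Sigma$, which contains $\xi$. This plane also
contains some $\alpha\ne0$ with $\alpha\wedge\omega=0$. This is trivial if
$\omega=0$. If $\omega\ne0$, then $\omega\wedge\hat\omega=0$ says that $\Sigma$
meets the plane of $\omega$ nontrivially. Choose $\eta\in\Sigma$ near $\xi$ and
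not parallel to $\alpha$. As $\xi\cdot(n,0)=1$, we may normalize
$\eta\cdot(n,0)=1$. Rescaling $\alpha$ gives \eqref{e:factor}.

Now put $f=\partial_ng$ and $\tilde\omega=df\wedge\alpha$. This form is closed,
and by \eqref{e:factor}
\[
(\omega+\tilde\omega)\wedge(\omega+\tilde\omega)
=\omega\wedge\omega+2\,df\wedge\alpha\wedge\omega=0.
\]
So the constraint $B\cdot E=0$ is kept exactly. Also by \eqref{e:factor},
$\tilde\omega$ is a linear function of $D^2g$ which takes the value $\hat\omega$
at $\eta\otimes\eta$.

\emph{The choice of $g$.} First fix $\eta$ and $\alpha$ as in \eqref{e:factor}
with $|\Lambda(\eta\otimes\eta)-\Lambda(\xi\otimes\xi)|<\eps/2$. Then take $g$
from Lemma \ref{l:scalar}, with a tolerance which is small in terms of $\eps$,
$\Lambda$ and $|\alpha|$. Add $(\tilde u,\tilde S)$ and $\tilde\omega$ to the
given subsolution. The result is a subsolution which is unchanged outside $Q$ and
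piecewise constant in $Q$. By \eqref{e:symbol} it is within $\eps$ of
$\{V\pm W\}$ a.e.\ in $Q$.

\emph{Helicity.} Let $\alpha'\in\R^3$ be the spatial part of $\alpha$. The
magnetic field has changed by $\nabla f\times\alpha'=\curl(f\alpha')$, and
$f=\partial_ng$ has zero spatial mean. The purely spatial component of
$\alpha\wedge\omega=0$ reads $\alpha'\cdot B=0$. So the integrand in
\eqref{e:hel} equals $f\alpha'\cdot(2B+\nabla f\times\alpha')=0$ in $Q$. It also
vanishes a.e.\ outside $Q$, where $f=0$.
\end{proof}

\subsection{Six waves}

\begin{proposition}\label{p:stage}
Suppose a subsolution has the constant value $V$ in an open set $Q$, and let
$r_+,r_-$ satisfy
\[
\gamma_\pm:=r_\pm-|z^\pm|>4\sqrt{\rho(V)}.
\]
Then for every $\eps>0$ there is a modification $V_*$ in $Q$ such that, a.e.\ in
$Q$,
\[
\rho(V_*)<\eps,\qquad\bigl||z_*^\pm|-r_\pm\bigr|<\eps,\qquad
|z_*^\pm-z^\pm|\le3\sqrt{r_\pm\gamma_\pm},\qquad\Pi_*=\Pi-\rho(V).
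\]
\end{proposition}

\begin{proof}
Let $R,F$ be the defects of $V$ and write $\rho=\rho(V)$. Lower $\Pi$ by $\rho$
in $Q$, which turns $R$ into $R+\rho I$. We now apply Lemma \ref{l:wave} six
times with accuracy $\delta\le1$, each time on all pieces of the current field in
$Q$. The states and amplitudes below stay in a bounded set independent of
$\delta$. Hence gluing is allowed, and all terms $O(\delta)$ are uniform over the
pieces.

\emph{Wave 1: Ohm's law.} Choose orthogonal vectors $a,b$ of length $|F|^{1/2}$
with $b\times a=F$. Condition \eqref{e:admissible} holds because $B\cdot F=0$. By
\eqref{e:defects}, the new defects are $R_1+O(\delta)$ and $O(\delta)$, where
\[
R_1=R-a\otimes a+b\otimes b+\rho I.
\]
Since $|b\otimes b-a\otimes a|=|F|$, we have $0\le R_1\le2\rho I$. Each of
$z^\pm$ has moved by at most $\sqrt{2\rho}+O(\delta)$.

\emph{Waves 2--4: the stress.} Write $R_1=\sum_{j=1}^3a_j\otimes a_j$ with
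orthogonal $a_j$ and $|a_j|^2\le2\rho$. Use the amplitudes $(a,b)=(a_j,0)$ for
$j=1,2,3$ in turn. Condition \eqref{e:admissible} holds at every state when
$b=0$. Afterwards both defects are $O(\delta)$. As $\sqrt2+\sqrt6<4$, the current
values $\hat z^\pm$ of the Els\"asser variables satisfy
\begin{equation}\label{e:moved}
|\hat z^\pm-z^\pm|\le4\sqrt\rho+O(\delta).
\end{equation}
For small $\delta$ this is less than $\gamma_\pm$, so that
$r_\pm-2\gamma_\pm<|\hat z^\pm|<r_\pm$.

\emph{Waves 5 and 6: Alfv\'en waves.} On each piece choose $w\in\R^3$ orthogonal
to $\hat z^+$ and to the current defect $\hat F$, with
\[
|w|^2=r_+^2-|\hat z^+|^2\le4r_+\gamma_+.
\]
The amplitudes $a=b=w/2$ satisfy \eqref{e:admissible}. Up to $O(\delta)$, this
wave changes neither the defects nor $\hat z^-$, and it replaces $\hat z^+$ by
$\hat z^++w$ or $\hat z^+-w$. Both vectors have length $r_+$. The bound
\eqref{e:moved} for $\hat z^-$ remains valid, so we can treat $\hat z^-$ in the
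same way, using $a=-b=w/2$.

In the end $\rho(V_*)=O(\delta)$ and $|z_*^\pm|=r_\pm+O(\delta)$. For small
$\delta$, since $\gamma_\pm\le r_\pm$, also
\[
|z_*^\pm-z^\pm|\le4\sqrt\rho+2\sqrt{r_\pm\gamma_\pm}+O(\delta)
\le\gamma_\pm+2\sqrt{r_\pm\gamma_\pm}\le3\sqrt{r_\pm\gamma_\pm}.\qedhere
\]
\end{proof}

\subsection{Iterating the six waves}

\begin{proof}[Proof of Theorem \ref{t:main}]
Put $c=1/11=M_0^{-1/2}$ and $m=\min\{\zeta_+,\zeta_-\}$. Let $U$ be the open set
of points of $\bigcup_iQ_i$ at which $m>0$. Almost everywhere outside $U$, all of
$\zeta_\pm$, $\bar B$ and $\bar E$ vanish. Starting from the subsolution
$V_0=(0,\bar B,0,\bar E,0)$, we construct successive modifications $V_k$ in $U$
such that, a.e.,
\begin{gather}
\sqrt{\rho(V_k)}\le c2^{-k}m,\qquad
\bigl||z_k^\pm|-(1-2^{-k})\zeta_\pm\bigr|\le c2^{-k}m,\label{e:ind}\\
|z_{k+1}^\pm-z_k^\pm|\le6\cdot2^{-k/2}\zeta_\pm,\qquad
|\Pi_{k+1}-\Pi_k|\le4^{-k}m^2.\label{e:incr}
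\end{gather}
For $k=0$, \eqref{e:ind} follows from the hypothesis, because
$\rho(V_0)=|\bar B|^2+|\bar E|$ and $|z_0^\pm|=|\bar B|$. The estimates give
$|z_k^\pm|\le\zeta_\pm$, $\rho(V_k)\le m^2$ and $|\Pi_k|\le2m^2$. Hence, with an
absolute constant $C$,
\begin{equation}\label{e:dom}
|u_k|^2+|B_k|^2+|S_k|+|E_k|+|\Pi_k|\le C(\zeta_+^2+\zeta_-^2)\in L^1(X).
\end{equation}

Suppose $V_k$ is given. Cover almost all of $U$ by disjoint open cubes $Q$, each
compactly contained in a piece of $V_k$ in $U$. By uniform continuity we may
subdivide them so that on each cube the oscillation of $\zeta_\pm$ is at most
\[
\eps_Q:=c2^{-k-2}\inf_Qm>0.
\]
Fix a cube $Q$ and a point $y_0\in Q$. By continuity, \eqref{e:ind} holds at
$y_0$. Set $r_\pm=(1-2^{-k-1})\zeta_\pm(y_0)$. Then $\gamma_\pm=r_\pm-|z_k^\pm|$
differs from $2^{-k-1}\zeta_\pm(y_0)$ by at most $c2^{-k}m(y_0)$. Since
$5c<1/2$,
\[
4\sqrt{\rho(V_k)}\le4c2^{-k}m(y_0)<\gamma_\pm\le2^{-k}\zeta_\pm(y_0).
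\]
Apply Proposition \ref{p:stage} in $Q$ with $\eps=\min\{\eps_Q,\eps_Q^2\}$. As
$2\eps_Q\le c2^{-k-1}m$ in $Q$, we obtain \eqref{e:ind} for $k+1$ there. As
$\zeta_\pm(y_0)\le2\zeta_\pm$ in $Q$, we also obtain \eqref{e:incr}. The
resulting bound \eqref{e:dom} allows us to glue over the cubes, which defines
$V_{k+1}$.

By \eqref{e:incr}, the sequence $(u_k,B_k,\Pi_k)$ converges a.e.\ to a limit
$(u,B,\Pi)$. By \eqref{e:ind}, $|B\pm u|=\zeta_\pm$ and
\[
S_k\to u\otimes u-B\otimes B+\Pi I,\qquad E_k\to B\times u\qquad\text{a.e.}
\]
By \eqref{e:dom}, $u_k,B_k$ converge in $L^2(X)$ and $S_k,E_k$ converge in
$L^1(X)$. Hence \eqref{e:fluid} and \eqref{e:Faraday} pass to the limit and give
\eqref{e:MHD}. By \S\ref{s:mod}, $\Hel(B)(t)=\Hel(\bar B)(t)$ for a.e.\ $t$.
Finally, $u,B\in L^\infty(0,T;L^2(\T^3))$ because $|B\pm u|=\zeta_\pm$.
\end{proof}

\section{Proofs of the corollaries}\label{s:cor}

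The field $A_0=(\sin2\pi x_3,\cos2\pi x_3,0)$ satisfies $\curl A_0=2\pi A_0$, so
$\Hel(\curl A_0)=2\pi$.

\begin{proof}[Proof of Corollary \ref{c:bounded}]
Interpolate $A_0$ piecewise affinely on a fine regular triangulation of $\T^3$,
take the curl and multiply by a constant. This gives a bounded, piecewise
constant, divergence-free field $B_1$ with $\Hel(B_1)=1$. The field $B_1(-x)$ has
helicity $-1$. Let $\bar B$ be $|h|^{1/2}$ times one of the two, chosen so that
$\Hel(\bar B)=h$, and let $\bar E=0$. Put $M=\frac12M_0\|B_1\|_{L^2(\T^3)}^2$ and
\[
\zeta_\pm^2=M_0|\bar B|^2+2(e\pm w-M|h|)>M_0|\bar B|^2.
\]
Then $\int_{\T^3}\zeta_\pm^2\,dx=2(e\pm w)$, and Theorem \ref{t:main} gives the
required solution.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:L3}]
Let $A$ be the piecewise affine interpolant of $tA_0(x)$ on a fine regular
triangulation of $\T^3\times[0,T]$. The pair $(\curl A,-\partial_tA)$ is a
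bounded, piecewise constant solution of \eqref{e:Faraday}. Its helicity is close
to $2\pi t^2$ in $L^\infty(0,T)$, and so is not constant. Theorem
\ref{t:Faraday} with $p=3$ turns it into an orthogonal pair $(\bar B,\bar E)$
with the same helicity. Apply Theorem \ref{t:main} with
\[
\zeta_-^2=1+M_0(|\bar B|^2+|\bar E|),\qquad\zeta_+^2=\zeta_-^2+4\lambda t,
\qquad\lambda>0.
\]
Then $\zeta_\pm$, and hence $u$ and $B$, lie in
$L^\infty(0,T;L^{3,\infty}(\T^3))$. We have $\mathcal W=\lambda t$. The energy
$\mathcal E=\frac12\int_{\T^3}\zeta_-^2\,dx+\lambda t$ is constant for at most
one value of $\lambda$, and we choose any other.
\end{proof}

\end{document}
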